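\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Rank varieties of Specht modules]{On the rank varieties of Specht modules labelled by $p\times p$ partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lim's conjecture on the rank variety of the Specht module $S^{(p^p)}$ in every odd characteristic $p$, and determine the whole support variety of this module. More generally, we show that a single explicit hypersurface contains the rank variety of every module in the principal block of $\sym{pw}$ on which the last Jucys--Murphy element is nilpotent. The proof uses the Brauer construction and a relation in the centre of the group algebra. We end by finding the rank varieties of infinite families of Specht modules and simple modules.
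\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of odd characteristic $p$, and $\sym{n}$ is the symmetric group on $\{1,\ldots,n\}$. This article concerns the varieties of those $F\sym{n}$-modules whose complexity is forced below the weight of their block by the branching rule.

For $w\ge 2$, let $E_w\le\sym{pw}$ be generated by disjoint $p$-cycles $g_1,\ldots,g_w$. The \emph{rank variety} $\V_{E_w}(V)$ of an $F\sym{pw}$-module $V$ consists of $0$ and those $\alpha\in F^w$ such that $V$ is not free over the algebra generated by $\sum_i\alpha_i(g_i-1)$. Define
\begin{equation}\label{eq:f}
f_w(\alpha)=\sum_{i=1}^w\,\prod_{j\ne i}\alpha_j^{p-1},
\qquad \Z_w=\{\alpha\in F^w : f_w(\alpha)=0\}.
\end{equation}

In \cite{Lim}, Lim studies the Specht module labelled by the square partition $(p^p)$. He shows that its rank variety has dimension $p-1$ and gives a general form for the equation of the components of this dimension. When $p=3$ the variety is known, by computer calculation, to be the quartic $\Z_3$, and Lim conjectures that it is $\Z_p$ for every odd $p$. Our first main theorem proves this conjecture. It also gives the support variety for the full symmetric group.

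\begin{thm}\label{T:square}
We have $\V_{E_p}(S^{(p^p)})=\Z_p$. Moreover, the cohomological support variety of the $F\sym{p^2}$-module $S^{(p^p)}$ is the zero locus of the mod $p$ Chern class $c_{(p-1)^2}$ of the natural permutation representation of $\sym{p^2}$ on $\mathbb{C}^{p^2}$.
\end{thm}

The difficulty is to show that a module is free at every point outside the hypersurface. Our second main theorem does this for a large class of modules. For $1\le m\le n$, let
\[ X_m=\sum_{j\ne m}(j,m)\in F\sym{n}. \]
Thus $X_n$ is the last Jucys--Murphy element.

\begin{thm}\label{T:main}
Let $n=pw$ where $w\ge2$. Let $V$ be a module in the principal block of $F\sym{n}$ on which $X_n$ acts nilpotently. Then $\V_{E_w}(V)\subseteq\Z_w$. If $\dim V$ is not divisible by $p^2$ then equality holds.
\end{thm}

By Kleshchev's branching rule \cite[Chapter 11]{Kleshchev}, the hypothesis on $X_n$ holds for a simple module $D^\lambda$ exactly when all normal nodes of $\lambda$ have residue $0$. In Theorem~\ref{T:points} we prove a version of Theorem~\ref{T:main} for every elementary abelian $p$-subgroup of $\sym{n}$.

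Given a partition $\mu$ of $a\ge 1$, let $\mu^{[p]}$ be the partition of $p^2a$ obtained by replacing each box of $\mu$ with a $p\times p$ square. These are the \emph{$p\times p$ partitions}; the $p$-weight of $\mu^{[p]}$ is $pa$. Our third main theorem applies to all of them.

\begin{thm}\label{T:pbyp}
Let $\mu$ be a partition of $a\ge1$, let $\lambda=\mu^{[p]}$ and let $w=pa$. Then $\V_{E_w}(S^\lambda)$ either equals $\Z_w$, or is a subvariety of $\Z_w$ of dimension at most $w-2$. It equals $\Z_w$ whenever $\mu$ is a hook and $a$ is a power of $p$.
\end{thm}

\subsection*{Complexity of Specht modules}
The VIGRE algebra group at the University of Georgia conjectured that the complexity of $S^\lambda$ is less than the $p$-weight $w$ of $\lambda$ if and only if $\lambda$ is a $p\times p$ partition. Hemmer \cite{Hemmer} proved the `if' direction by restricting to $\sym{n-1}$. His argument bounds the dimension of the rank variety, but gives no equation for it. In \cite[Section 6]{HemmerTwists} he asks whether the complexity for a $p\times p$ partition is always $w-1$.

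An elementary abelian $p$-subgroup of $\sym{pw}$ that is not conjugate to a subgroup of $E_w$ has rank at most $w-p+2$. So when $p\ge5$, Theorem~\ref{T:pbyp} shows that the complexity is $w-1$ if and only if the rank variety is $\Z_w$. We do not decide whether this always happens, and we do not prove the other direction of the VIGRE conjecture.

\subsection*{Exterior powers}
The hypersurface $\Z_w$ has appeared before for one family of simple modules. Let $n=pw$ and let $D(r)=\bigwedge^r D^{(n-1,1)}$. Lim and Tan \cite{LimTan} showed that $D(p-1)$ has complexity one when $w=2$. Lim and Wang \cite{LimWang} showed that its rank variety is $\Z_w$ when $w\not\equiv1$ mod $p$, and the remaining case is treated by Wang \cite{Wang}. These results rely on explicit calculations in the module. Theorem~\ref{T:main} accounts for the appearance of the same hypersurface for $D(p-1)$ and $S^{(p^p)}$, and extends the theorem of Lim and Wang, which is the case $j=1$ below.

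\begin{cor}\label{C:hooks}
Let $n=pw$ and let $1\le j\le w-1$. Then $\V_{E_w}(D(jp-1))\subseteq\Z_w$, with equality if $(w-1)\binom{w-2}{j-1}$ is not divisible by $p$.
\end{cor}

\subsection*{The Brauer construction}
Giannelli, Lim, O'Donovan and Wildon \cite{GLOW} study signed Young permutation modules by means of Brou\'e's Brauer construction \cite{Broue}. They discard the basis elements moved by a $p$-subgroup, and so reduce their problem to one about a product of wreath products. We take the same approach. A Specht module usually has no permutation basis, so we apply the construction to the group algebra instead, and let the result act on the module. That Brauer quotients govern the behaviour of permutation modules at generic points of rank varieties was observed by Jiang, Lim and Wang \cite{JLW}.

The other ingredient is an identity of Kerov \cite{Kerov}. In characteristic $p$ it yields a relation among relative traces from $\sym{n-1}$, and the Brauer construction converts this relation into the equation $f_w=0$.

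\subsection*{Outline}
Section~\ref{S:prel} collects the facts we need on rank varieties and symmetric groups. In Section~\ref{S:brauer} we use the Brauer construction to give a criterion for freeness. In Section~\ref{S:relation} we construct the elements of the group algebra that this criterion requires. We prove Theorem~\ref{T:main} in Section~\ref{S:main}, and deduce Theorems~\ref{T:square} and~\ref{T:pbyp} and Corollary~\ref{C:hooks} in Section~\ref{S:apps}.

\section{Preliminaries}\label{S:prel}

All modules are finite-dimensional left modules. The augmentation of a group algebra is denoted by $\eps$. Our references are \cite[Chapter 5]{Benson} for varieties and \cite{James,JK,Kleshchev} for symmetric groups.

\subsection{Rank varieties}
Let $E$ be an elementary abelian $p$-group of rank $r$ and let $J$ be the radical of $FE$. We identify $E_F=E\otimes_{\Fp}F$ with $J/J^2$ by sending $g\otimes1$ to $g-1+J^2$. If $x_1,\ldots,x_r\in J$ map to a basis of $E_F$, then $FE$ is the truncated polynomial algebra on $x_1,\ldots,x_r$, with relations $x_i^p=0$.

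Let $0\ne\alpha\in E_F$ and choose $x\in J$ with image $\alpha$. An $FE$-module is \emph{free at} $\alpha$ if it is free over $F[x]\cong F[t]/\langle t^p\rangle$. The rank variety $\V_E(V)$ consists of $0$ and the points at which $V$ is not free. We use the following standard results; see \cite{Carlson} and \cite[Section 5.8]{Benson}.

\begin{thm}\label{T:rank}
Let $V$ be an $FE$-module.
\begin{enumerate}
\item[(i)] Whether $V$ is free at $\alpha$ does not depend on the choice of $x$.
\item[(ii)] The set $\V_E(V)$ is a closed cone, whose dimension $d$ is the complexity of $V$.
\item[(iii)] The dimension of $V$ is divisible by $p^{r-d}$.
\end{enumerate}
\end{thm}

An extension of two modules that are free at $\alpha$ is clearly free at $\alpha$.

\begin{lem}\label{L:induced}
Let $R\le E$ and let $\alpha\in E_F\setminus R_F$. Every module induced from $R$ to $E$ is free at $\alpha$.
\end{lem}
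\begin{proof}
Choose the generators $x_1,\ldots,x_r$ above so that $x_1,\ldots,x_s$ generate $FR$ and $x_{s+1}=x$. Then $FE\otimes_{FR}U\cong F[x_{s+1},\ldots,x_r]\otimes_FU$, which is free over $F[x]$.
\end{proof}

There is a least subgroup $Q\le E$ such that $\alpha\in Q_F$. We say that $\alpha$ is \emph{generic for} $Q$.

\begin{lem}\label{L:weyl}
Let $x$, $h$ and $y$ be linear endomorphisms of a vector space $V$ over $F$. Suppose that $x^p=0$, that $y$ is invertible and commutes with $x$, and that $xh-hx=y$. Then every Jordan block of $x$ has size $p$.
\end{lem}
\begin{proof}
Replacing $h$ with $y^{-1}h$, we may assume that $y=1$. Let $e$ be the projection onto one block in a Jordan decomposition of $V$. Since $e$ commutes with $x$, the trace of $e=e(xh-hx)$ is zero. Hence the size of the block is divisible by $p$.
\end{proof}

\subsection{Centralizers}
Let $Q$ be an elementary abelian $p$-subgroup of $\sym{n}$. Since $Q$ is abelian, all points of an orbit $\Omega$ have the same stabilizer in $Q$. We denote it by $R(\Omega)$.

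\begin{lem}\label{L:local}
Suppose that $Q$ has no fixed points, and let $C=C_{\sym{n}}(Q)$. A central element $z$ of $FC$ is invertible whenever $\eps(z)\ne0$.
\end{lem}
\begin{proof}
Let $B$ be the direct product of the regular permutation groups induced by $Q$ on its orbits. This is a normal $p$-subgroup of $C$. An element centralizing $B$ preserves every orbit, because every factor of $B$ is non-trivial, and so it lies in $B$.

Consider the quotient map $FC\to F[C/B]$, whose kernel is nilpotent. If $g\in C\setminus B$, then the $B$-conjugates of $g$ lie in $gB$ and their number is divisible by $p$. So the class sum of $g$ maps to zero. Class sums of elements of $B$ map to scalars. Therefore $z$ maps to the scalar $\eps(z)$.
\end{proof}

\subsection{Jucys--Murphy elements}\label{Sec:JM}
Let $L_m=\sum_{j<m}(j,m)$, so that $L_n=X_n$. These elements commute. A symmetric polynomial in $L_1,\ldots,L_n$ is central, and acts on $S^\lambda$ as its value on the contents of the boxes of $\lambda$. The \emph{residue} of a box is its content modulo $p$. Blocks of $F\sym{n}$ are distinguished by their multisets of residues, or equivalently by their $p$-cores. A block of weight $w$ has a Sylow $p$-subgroup of $\sym{pw}$ as a defect group. In the principal block of $F\sym{pw}$, every residue occurs $w$ times.

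The generalized $i$-eigenspace of $L_n$ on a module in a given block is an $F\sym{n-1}$-module. It lies in the block obtained by deleting one residue $i$. The eigenvalues of $L_n$ on $S^\lambda$ are the residues of the removable boxes of $\lambda$. Finally, $gX_mg^{-1}=X_{g(m)}$ for all $g\in\sym{n}$.

\subsection{The hypersurface}

\begin{lem}\label{L:irred}
If $w\ge3$ then $\Z_w$ is irreducible. The variety $\Z_2$ is a union of lines permuted transitively by the normalizer of $E_2$ in $\sym{2p}$.
\end{lem}
\begin{proof}
In the ring of Laurent polynomials, $f_w$ is a unit multiple of $\sum_i\beta_i^{p-1}$, where $\beta_i=\alpha_i^{-1}$. When $w\ge3$ this Fermat polynomial defines a smooth projective hypersurface of positive dimension, and so is irreducible. Since no $\alpha_i$ divides $f_w$, it follows that $f_w$ is irreducible.

The variety $\Z_2$ is the union of the lines $\alpha_1=c\alpha_2$ with $c^{p-1}=-1$. The normalizer contains elements multiplying $\alpha_1$ by any element of $\Fp^\times$ and fixing $\alpha_2$.
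\end{proof}

\section{The Brauer construction at a point of a rank variety}\label{S:brauer}

In this section we fix a non-trivial elementary abelian $p$-subgroup $Q$ of $G=\sym{n}$, a point $\alpha$ generic for $Q$, and an element $x\in J(FQ)$ with image $\alpha$. Let $C=C_G(Q)$.

We regard $FG$ as a permutation module for $Q\times Q$, with action $(a,b)\cdot g=agb^{-1}$. For $R\le Q$, let $\Delta R=\{(q,q):q\in R\}$. The basis elements fixed by $\Delta Q$ are the elements of $C$, so $FC$ is the Brauer quotient of $FG$ with respect to $\Delta Q$. Let
\[ \Br:FG\to FC \]
be the linear projection that discards all other basis elements. It is a homomorphism of $FC$-bimodules.

Write $x=\sum_{q\in Q}x_qq$ and set
\[ d=\sum_{q\in Q}x_q\bigl((q,1)-(1,q^{-1})\bigr)\in J(F[Q\times Q]). \]
Then $d\cdot h=xh-hx$ for all $h\in FG$, and the image of $d$ in $(Q\times Q)_F$ is $(\alpha,\alpha)$.

\begin{lem}\label{L:brauer}
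If $h\in FG$ and $d^{p-1}\cdot h=0$, then $h-\Br(h)=xh'-h'x$ for some $h'\in FG$.
\end{lem}
\begin{proof}
We have $FG=FC\oplus F[G\setminus C]$ as modules for $Q\times Q$. The stabilizer of $g\in G$ is
\[ S=\{(gqg^{-1},q) : q\in Q\cap g^{-1}Qg\}. \]
Suppose that $(\alpha,\alpha)\in S_F$. Then $\alpha\in(Q\cap g^{-1}Qg)_F$, so $g$ normalizes $Q$, by genericity. Moreover $g$ fixes $\alpha$. The fixed space of $g$ on $Q_F$ is $C_Q(g)_F$, so by genericity again, $g\in C$.

Hence, by Lemma~\ref{L:induced}, $F[G\setminus C]$ is free over $F[d]$. In a free $F[d]$-module the kernel of $d^{p-1}$ is the image of $d$. Apply this to the component $h-\Br(h)$ of $h$.
\end{proof}

We next show that a relative trace from a proper subgroup of $Q$ lies in the image of $d^{p-1}$, and keep track of the coefficient that appears.

\begin{defn}
Let $R$ be a proper subgroup of $Q$. If $|Q:R|=p$, choose a homomorphism $\chi:Q\to\Fp$ with kernel $R$, extend it linearly to $Q_F$, and set $\eta_R=\chi(\alpha)^{1-p}$. If $|Q:R|>p$, set $\eta_R=0$.
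\end{defn}

Note that $\chi(\alpha)\ne0$, because $\alpha$ is generic, and that $\eta_R$ does not depend on the choice of $\chi$.

\begin{lem}\label{L:trace}
For each proper subgroup $R$ of $Q$ there exists $b_R\in F[Q\times Q]$ such that $\eps(b_R)=\eta_R$ and
\[ d^{p-1}b_R\cdot\theta=\Tr_R^Q(\theta)=\sum_{q\in Q/R}q\theta q^{-1} \]
for every $\theta\in FG$ commuting with $R$.
\end{lem}
\begin{proof}
Let $\Gamma=(Q\times Q)/\Delta R$ and let $J$ be the radical of $F\Gamma$. The action of $F[Q\times Q]$ on the submodule generated by $\theta$ factors through $F\Gamma$. Let $\bar d\in F\Gamma$ be the image of $d$, and let $\sigma\in F\Gamma$ be the sum of the elements of $\Delta Q/\Delta R$. Thus $\sigma\cdot\theta=\Tr_R^Q(\theta)$.

Since $(q,q)\sigma=\sigma$ for $q\in Q$, we have $(q,1)\sigma=(1,q^{-1})\sigma$, and so $\bar d\sigma=0$. Since $\alpha\notin R_F$, we have $\bar d\notin J^2$. Therefore $F\Gamma$ is free over $F[\bar d]$, and $\sigma=\bar d^{\,p-1}b$ for some $b\in F\Gamma$. Let $b_R$ be any lift of $b$.

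It remains to find $\eps(b)$. We have
\[ \sigma\equiv\eps(b)\,\bar d^{\,p-1} \pmod{J^p},\qquad \bar d^{\,p-1}\notin J^p. \]
If $\gamma_1,\ldots,\gamma_s$ is a basis of $\Delta Q/\Delta R$, then $\sigma=\prod_i(\gamma_i-1)^{p-1}$. When $s\ge2$ this lies in $J^p$, so $\eps(b)=0$. When $s=1$, take $\gamma_1$ to be the image of $(q,q)$ where $\chi(q)=1$. Then $\bar d\equiv\chi(\alpha)(\gamma_1-1)$ modulo $J^2$, and so $\eps(b)\chi(\alpha)^{p-1}=1$.
\end{proof}

When $Q$ has no fixed points, we define
\begin{equation}\label{eq:eta}
\eta(\alpha)=\sum_\Omega\eta_{R(\Omega)},
\end{equation}
where the sum is over the orbits of $Q$ on $\{1,\ldots,n\}$. Only orbits of size $p$ contribute. The following criterion is the main result of this section.

\begin{prop}\label{P:criterion}
Let $V$ be an $FG$-module. Suppose that $\theta_1,\ldots,\theta_n\in FG$ satisfy
\begin{enumerate}
\item[(a)] $g\theta_mg^{-1}=\theta_{g(m)}$ for all $g\in G$ and all $m$;
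\item[(b)] $\theta_1+\cdots+\theta_n=0$;
\item[(c)] $\eps(\theta_m)=0$ for all $m$;
\item[(d)] each $\theta_m$ acts as the identity on $V$.
\end{enumerate}
If $Q$ has no fixed points and $\eta(\alpha)\ne0$, then $V$ is free at $\alpha$.
\end{prop}
\begin{proof}
Fix one element $b_R$ as in Lemma~\ref{L:trace} for each proper subgroup $R$ of $Q$, and let $y_R=b_R\cdot1\in FQ$. Then $\eps(y_R)=\eta_R$. Choose a point $m(\Omega)$ in each orbit $\Omega$ of $Q$, and define
\[ h=\sum_\Omega b_{R(\Omega)}\cdot\theta_{m(\Omega)}. \]
By (a), $\theta_{m(\Omega)}$ commutes with $R(\Omega)$, and its relative trace to $Q$ is $\sum_{m\in\Omega}\theta_m$. So Lemma~\ref{L:trace} and (b) give $d^{p-1}\cdot h=0$. By Lemma~\ref{L:brauer} there exists $h'\in FG$ such that
\begin{equation}\label{eq:comm}
h-\Br(h)=xh'-h'x.
\end{equation}

We claim that $\Br(h)$ is central in $FC$. By (a), we have $c\Br(\theta_m)c^{-1}=\Br(\theta_{c(m)})$ for $c\in C$. Since $Q$ is central in $C$, it follows that $\Br(\theta_m)$ depends only on the orbit $\Omega$ containing $m$; call it $\beta_\Omega$. As $\Br$ is a bimodule homomorphism,
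\[ \Br(h)=\sum_\Omega y_{R(\Omega)}\beta_\Omega. \]
Each $c\in C$ permutes the orbits, with $R(c\Omega)=R(\Omega)$ and $c\beta_\Omega c^{-1}=\beta_{c\Omega}$. This proves the claim.

By (c) we have $\eps(h)=0$, and so $\eps(\Br(h))=0$, by \eqref{eq:comm}. By (d), $h$ acts on $V$ as the element $y=\sum_\Omega y_{R(\Omega)}$ of $FQ$. Now $y-\Br(h)$ is central in $FC$ and has augmentation $\eta(\alpha)\ne0$. By Lemma~\ref{L:local} it is invertible. It commutes with $x$, and by \eqref{eq:comm} it acts on $V$ as $xh'-h'x$. Lemma~\ref{L:weyl} now shows that $V$ is free over $F[x]$.
\end{proof}

\section{A relation in the centre of the group algebra}\label{S:relation}

Let $u$ be an indeterminate. We work in the algebra $F(u)\sym{n}$, in which $u-z$ is invertible for every $z\in F\sym{n}$. Define the central element
\[ K(u)=1-\frac1u\sum_{m=1}^n(u-X_m)^{-1}. \]
The first part of the next lemma is Kerov's formula for the cotransition measure of a Young diagram \cite{Kerov}, written in the group algebra.

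\begin{lem}\label{L:kerov}
We have
\begin{enumerate}
\item[(i)] $K(u)=\prod_{m=1}^n\bigl(1-(u-L_m)^{-2}\bigr)$;
\item[(ii)] $K(u)K(u+1)\cdots K(u+p-1)=1$;
\item[(iii)] if $p$ divides $n$, then $K(u)$ acts as the identity on every simple module in the principal block.
\end{enumerate}
\end{lem}
\begin{proof}
Expanded in powers of $u^{-1}$, both sides of (i) are reductions of series with coefficients in the centre of $\mathbb{Z}\sym{n}$. It therefore suffices to compare these series on each rational Specht module $S^\lambda$.

Let $a_0,\ldots,a_r$ and $b_1,\ldots,b_r$ be the contents of the addable and removable boxes of $\lambda$, respectively. Let $\lambda^{(j)}$ be obtained by removing the box of content $b_j$. Kerov's formula, which is a consequence of the hook length formula, is the partial fraction expansion
\begin{equation}\label{eq:kerov}
\frac{\prod_{i=0}^r(u-a_i)}{\prod_{j=1}^r(u-b_j)}
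=u-\sum_{j=1}^r\frac{n\dim S^{\lambda^{(j)}}}{\dim S^\lambda}\cdot\frac{1}{u-b_j}.
\end{equation}
The $X_m$ are all conjugate to $L_n$. Taking traces and using the branching rule, we see that the right-hand side is the scalar by which $uK(u)$ acts on $S^\lambda$. The left-hand side equals $u$ for the empty partition, and adding a box of content $c$ multiplies it by
\[ \frac{(u-c-1)(u-c+1)}{(u-c)^2}=1-(u-c)^{-2}. \]
This proves (i).

In characteristic $p$, for any $z\in F\sym{n}$ we have
\begin{equation}\label{eq:telescope}
\prod_{j\in\Fp}(u+j-z-1)(u+j-z+1)(u+j-z)^{-2}=1.
\end{equation}
The $L_m$ commute, so (ii) follows from (i) on taking $z=L_m$. By (i), $K(u)$ acts on a simple module in the principal block as $\prod_{c\in\Fp}\bigl(1-(u-c)^{-2}\bigr)^{n/p}$. This is $1$, by \eqref{eq:telescope} with $z=0$.
\end{proof}

\begin{prop}\label{P:theta}
Suppose that $p$ divides $n$. There exist $\theta_1,\ldots,\theta_n\in F\sym{n}$ satisfying conditions \emph{(a)}, \emph{(b)} and \emph{(c)} of Proposition~\ref{P:criterion}, and satisfying condition \emph{(d)} for every simple module $V$ in the principal block on which $X_n$ acts nilpotently.
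\end{prop}
\begin{proof}
For $0\le j\le p$, let $\rho_j=\prod_{i=0}^{j-1}K(u+i)$. These elements are central, and $\rho_0=\rho_p=1$ by Lemma~\ref{L:kerov}(ii). Define
\[ \Theta_m=\sum_{j=0}^{p-1}\frac{\rho_j}{u+j}\,(u+j-X_m)^{-1}\in F(u)\sym{n}. \]
Let $\theta_m\in F\sym{n}$ be the coefficient of $u^{-2}$ in the Laurent expansion of $\Theta_m$ about $u=0$. Condition (a) is inherited from the $X_m$. Condition (b) holds because
\[ \sum_{m=1}^n\Theta_m=\sum_{j=0}^{p-1}\rho_j\bigl(1-K(u+j)\bigr)=\sum_{j=0}^{p-1}(\rho_j-\rho_{j+1})=0. \]

By Lemma~\ref{L:kerov}(iii), each $\rho_j$ acts as the identity on all simple modules in the principal block. On the trivial module, $X_m$ acts as $n-1=-1$. Hence $\Theta_m$ acts on it as
\[ \sum_{j\in\Fp}\frac{1}{(u+j)(u+j+1)}=\sum_{j\in\Fp}\Bigl(\frac1{u+j}-\frac1{u+j+1}\Bigr)=0, \]
giving (c).

Finally let $V$ be as in the statement. Each $X_m$ is conjugate to $X_n$, and so is nilpotent on $V$. Therefore $\Theta_m$ acts on $V$ as the finite sum
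\[ \sum_{k\ge0}X_m^k\sum_{j\in\Fp}(u+j)^{-k-2}. \]
The terms with $j\ne0$ are regular at $u=0$. So the coefficient of $u^{-2}$ comes only from the term with $j=k=0$, and it is the identity.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We first prove a statement valid for all elementary abelian subgroups. Part (i) is the argument of Hemmer \cite{Hemmer}, applied at a single point.

\begin{thm}\label{T:points}
Let $n=pw$ and let $V$ be a module in the principal block of $F\sym{n}$ on which $X_n$ acts nilpotently. Let $Q$ be a non-trivial elementary abelian $p$-subgroup of $\sym{n}$ and let $\alpha$ be generic for $Q$. Then $V$ is free at $\alpha$ if either
\begin{enumerate}
\item[(i)] $Q$ fixes exactly $p$ points; or
\item[(ii)] $Q$ has no fixed points and $\eta(\alpha)\ne0$, where $\eta(\alpha)$ is defined by \eqref{eq:eta}.
\end{enumerate}
\end{thm}
\begin{proof}
The hypotheses pass to composition factors, and the conclusion is preserved by extensions. So we may assume that $V$ is simple. Part (ii) then follows from Propositions~\ref{P:criterion} and~\ref{P:theta}.

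In part (i) we have $w\ge2$, and we may assume that $Q\le\sym{n-1}$. Since $L_n$ is nilpotent on $V$, the restriction of $V$ to $\sym{n-1}$ lies in the block in which the residue $0$ occurs $w-1$ times and every other residue occurs $w$ times. This block has $p$-core $(p,1^{p-1})$ and weight $w-2$. The restriction is therefore relatively projective for a subgroup moving at most $p(w-2)$ points.

By the Mackey formula, the restriction of $V$ to $Q$ is a summand of a direct sum of modules induced from subgroups of $Q$ moving at most $p(w-2)$ points. These subgroups are proper, since $Q$ moves $p(w-1)$ points. As $\alpha$ is generic for $Q$, Lemma~\ref{L:induced} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We identify $(E_w)_F$ with $F^w$ using the basis $g_1,\ldots,g_w$. Suppose that $f_w(\alpha)\ne0$. Then at most one coordinate of $\alpha$ is zero. Let $Q$ be the least subgroup of $E_w$ such that $\alpha\in Q_F$. The projection of $Q$ to $\langle g_i\rangle$ is non-trivial if and only if $\alpha_i\ne0$.

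If one coordinate is zero, then $Q$ fixes exactly $p$ points, and Theorem~\ref{T:points}(i) applies. Otherwise the orbits of $Q$ are the supports of the $g_i$. For the $i$th orbit we may take $\chi$ to be the $i$th coordinate function. Hence
\[ \eta(\alpha)=\sum_{i=1}^w\alpha_i^{1-p}=\frac{f_w(\alpha)}{(\alpha_1\cdots\alpha_w)^{p-1}}\ne0, \]
and Theorem~\ref{T:points}(ii) applies. In either case $V$ is free at $\alpha$. Thus $\V_{E_w}(V)\subseteq\Z_w$.

Now suppose that $p^2$ does not divide $\dim V$. By Theorem~\ref{T:rank}(iii), $\V_{E_w}(V)$ has dimension at least $w-1$. It is closed, and it is stable under the normalizer of $E_w$ in $\sym{n}$. So it equals $\Z_w$, by Lemma~\ref{L:irred}.
\end{proof}

\section{Applications}\label{S:apps}

\subsection{Specht modules}
Let $\nu_p$ denote the $p$-adic valuation, and let $s_p(a)$ be the sum of the base $p$ digits of $a$.

\begin{lem}\label{L:height}
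If $\mu$ is a partition of $a$, then $\nu_p\bigl(\dim S^{\mu^{[p]}}\bigr)=s_p(a)+p\,\nu_p(\dim S^\mu)$.
\end{lem}
\begin{proof}
If $B$ is a set of beta-numbers for $\mu$, then $\{pb+i:b\in B,\ 0\le i<p\}$ is a set of beta-numbers for $\mu^{[p]}$. So each component of the $p$-quotient of $\mu^{[p]}$ is $\mu$. The hook lengths of $\mu^{[p]}$ divisible by $p$ are therefore the multiples by $p$ of the hook lengths of $\mu$, each taken $p$ times. By the hook length formula,
\[ \nu_p\bigl(\dim S^{\mu^{[p]}}\bigr)=\nu_p\bigl((p^2a)!\bigr)-pa-p\bigl(\nu_p(a!)-\nu_p(\dim S^\mu)\bigr). \]
Now use $\nu_p((p^2a)!)=pa+a+\nu_p(a!)$ and $(p-1)\nu_p(a!)=a-s_p(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pbyp}]
Every residue occurs $p$ times in a $p\times p$ square, so $S^\lambda$ lies in the principal block. The row and column numbers of a removable box of $\lambda$ are both divisible by $p$, so the box has residue $0$. Hence $X_n$ is nilpotent on $S^\lambda$, where $n=pw$. By Theorem~\ref{T:main} we have $\V_{E_w}(S^\lambda)\subseteq\Z_w$. Since $w\ge3$, the variety $\Z_w$ is irreducible of dimension $w-1$, and the first assertion follows.

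If $a=p^k$ and $\mu=(a-l,1^l)$, then $s_p(a)=1$ and $\dim S^\mu=\binom{p^k-1}{l}$ is coprime to $p$. By Lemma~\ref{L:height}, $p^2$ does not divide $\dim S^\lambda$. So Theorem~\ref{T:main} gives equality.
\end{proof}

To find the support variety of $S^{(p^p)}$ we must also consider a regular subgroup. The following lemma is an instance of the argument used by Wildon \cite{Wildon} and Giannelli \cite{Giannelli} to bound vertices of Specht modules.

\begin{lem}\label{L:regular}
Let $A\cong C_p\times C_p$ be a regular subgroup of $\sym{p^2}$. The trivial module is a direct summand of the restriction of $S^{(p^p)}$ to $A$.
\end{lem}
\begin{proof}
Choose a $(p^p)$-tableau $t$ such that $A=\langle\sigma,\tau\rangle$, where $\sigma$ permutes the rows of $t$ cyclically and $\tau$ permutes the columns cyclically. The element $\sigma$ is even and lies in the column group of $t$. The element $\tau$ normalizes this group and fixes the tabloid $\{t\}$. So $A$ fixes the polytabloid $e_t$.

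For $v\in S^{(p^p)}$, let $\phi(v)$ be the coefficient of $\{t\}$ in $v$. Then $\phi(e_t)=1$ and $\phi$ is $\tau$-invariant. A tabloid occurs in a polytabloid $e_s$ if and only if each of its rows meets each column of $s$ once. Permuting its rows by $\pi\in\sym{p}$ preserves this condition and multiplies the coefficient by $\operatorname{sgn}(\pi)^p$. Since a $p$-cycle is even, $\phi$ is also $\sigma$-invariant. Thus $Fe_t$ has the $A$-invariant complement $\ker\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:square}]
The first statement is the case $\mu=(1)$ of Theorem~\ref{T:pbyp}.

For the second, let $c=c_{(p-1)^2}$. By the theorems of Quillen and of Avrunin and Scott (see \cite{AS} and \cite[Sections 5.6--5.8]{Benson}), the support variety of a module is the union of the images of its rank varieties for elementary abelian $p$-subgroups. In the same way, the zero locus of $c$ is the union of the images of the zero loci of its restrictions. The Frobenius twist involved in identifying rank and support varieties does not affect equations over $\Fp$. An elementary abelian $p$-subgroup of $\sym{p^2}$ is either regular or conjugate to a subgroup of $E_p$. So it suffices to consider $E_p$ and the subgroup $A$ of Lemma~\ref{L:regular}.

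On $E_p$ the total Chern class of the permutation representation is $\prod_{i=1}^p(1-\xi_i^{p-1})$, where $\xi_1,\ldots,\xi_p\in H^2(E_p,\Fp)$ are the coordinate functions. So $c$ restricts to $f_p(\xi_1,\ldots,\xi_p)$, whose zero locus is $\Z_p=\V_{E_p}(S^{(p^p)})$.

On $A$ we obtain the regular representation. Its only non-zero Chern classes of positive degree are the Dickson invariants $c_{p^2-p}$ and $c_{p^2-1}$, so $c$ restricts to zero. By Lemma~\ref{L:regular}, $\V_A(S^{(p^p)})$ is the whole of $A_F$, as required.
\end{proof}

\subsection{Simple modules labelled by hooks}

\begin{proof}[Proof of Corollary~\ref{C:hooks}]
Let $r=jp-1$. The module $D(r)$ is a quotient of $\bigwedge^rS^{(n-1,1)}\cong S^{(n-r,1^r)}$, and so lies in the principal block. The restriction of $D^{(n-1,1)}$ to $\sym{n-1}$ is $S^{(n-2,1)}$, so the restriction of $D(r)$ is $S^{(n-1-r,1^r)}$.

Now $X_n$ is the difference of the class sums of transpositions in $\sym{n}$ and $\sym{n-1}$. It therefore acts on $D(r)$ as the content of the box by which these two hooks differ, namely $n-r-1\equiv0$ mod $p$. Hence Theorem~\ref{T:main} applies.

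Finally,
\[ \dim D(r)=\binom{pw-2}{pj-1}=\frac{p}{pw-1}\cdot\frac{j(w-j)}{w}\binom{pw}{pj}. \]
By Kummer's theorem, $\binom{pw}{pj}$ and $\binom wj$ have the same $p$-adic valuation. Since $\frac{j(w-j)}{w}\binom wj=(w-1)\binom{w-2}{j-1}$, we obtain
\[ \nu_p\bigl(\dim D(r)\bigr)=1+\nu_p\Bigl((w-1)\binom{w-2}{j-1}\Bigr). \]
The condition for equality now follows from Theorem~\ref{T:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} G.~S. Avrunin and L.~L. Scott, \emph{Quillen stratification for modules}, Invent. Math. \textbf{66} (1982), 277--286.

\bibitem{Benson} D.~J. Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem{Broue} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985), 401--408.

\bibitem{Carlson} J.~F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra \textbf{85} (1983), 104--143.

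\bibitem{Giannelli} E. Giannelli, \emph{A lower bound on the vertices of Specht modules for symmetric groups}, Arch. Math. \textbf{103} (2014), 1--9.

\bibitem{GLOW} E. Giannelli, K.~J. Lim, W. O'Donovan and M. Wildon, \emph{On signed Young permutation modules and signed $p$-Kostka numbers}, J. Group Theory \textbf{20} (2017), 637--679.

\bibitem{Hemmer} D.~J. Hemmer, \emph{The complexity of certain Specht modules for the symmetric group}, J. Algebraic Combin. \textbf{30} (2009), 421--427.

\bibitem{HemmerTwists} D.~J. Hemmer, \emph{``Frobenius twists'' in the representation theory of the symmetric group}, arXiv:1204.1045.

\bibitem{James} G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{JLW} Y. Jiang, K.~J. Lim and J. Wang, \emph{On the Brauer constructions and generic Jordan types of Young modules}, arXiv:1707.04075.

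\bibitem{Kerov} S.~V. Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000), 41--51.

\bibitem{Kleshchev} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem{Lim} K.~J. Lim, \emph{The varieties for some Specht modules}, J. Algebra \textbf{321} (2009), 2287--2301.

\bibitem{LimTan} K.~J. Lim and K.~M. Tan, \emph{The complexities of some simple modules of the symmetric groups}, Bull. Lond. Math. Soc. \textbf{45} (2013), 497--510.

\bibitem{LimWang} K.~J. Lim and J. Wang, \emph{Small modules with interesting rank varieties}, J. Algebra \textbf{630} (2023), 198--224.

\bibitem{Wang} J. Wang, \emph{On the rank varieties of some simple modules for symmetric groups}, arXiv:2411.19243.

\bibitem{Wildon} M. Wildon, \emph{Vertices of Specht modules and blocks of the symmetric group}, J. Algebra \textbf{323} (2010), 2243--2256.

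\end{thebibliography}
\end{document}
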